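\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\st}{\Sigma_\tau}
\newcommand{\so}{\Sigma_0}
\newcommand{\RT}{R_{[0,T]}}
\newcommand{\Eg}{E_\gamma}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\grad}{\mathrm{grad}\,}
\newcommand{\Real}{\mathfrak{Re}\,}
\newcommand{\Ima}{\mathfrak{Im}\,}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{The Energy of Gaussian Beams on Lorentzian Manifolds via Multipliers -- with a Direct Construction of Localised Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
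\maketitle

\begin{abstract}
By a theorem of Sbierski, the energy of a Gaussian beam on a globally hyperbolic Lorentzian manifold follows the energy of its null geodesic on any finite time interval. Combined with the construction of Gaussian beams, this produces solutions of the wave equation that stay near the geodesic and have the same energy behaviour. In this paper we give short proofs of both statements, in their original generality. The first follows from the standard energy identity, applied once, with a multiplier for which the geodesic has constant energy. For the second we dispense with Gaussian beams altogether: we write down a multiplier that is null on the geodesic and timelike elsewhere, and show that its energy obeys a Gronwall inequality. No eikonal, Riccati or Jacobi equation is solved, and conjugate points need no attention.
\end{abstract}

\tableofcontents

\section{Introduction}

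This paper deals with high frequency solutions of the wave equation
\begin{equation}
\label{wave}
\Box u = 0
\end{equation}
on a globally hyperbolic Lorentzian manifold $(M,g)$. Given a foliation by spacelike slices $\st$ and a timelike vector field $N$, a wave $u$ has an $N$-energy $E^N_\tau(u)$. An affinely parametrised null geodesic $\gamma$ has one too, namely
\begin{equation*}
\Eg(\tau) := -g(N,\dot\gamma)\big|_{\gamma \cap \st}\;.
\end{equation*}
In general neither is conserved. The main theorem of Sbierski's paper \cite{Sb} links the two:\footnote{See \cite[Theorem 2.36]{Sb}. We use the numbering of the arXiv version.}
\begin{equation}
\label{First}
\parbox{0.84\textwidth}{If a Gaussian beam along $\gamma$ has initial $N$-energy $\Eg(0)$, then its $N$-energy tends to $\Eg(\tau)$ in the high frequency limit, uniformly on finite time intervals.}
\end{equation}
Gaussian beams solve \eqref{wave} only approximately. The applications to black holes in \cite{Sb} rest on the following consequence of \eqref{First} and of the construction of Gaussian beams:\footnote{See Theorem 2.1 and the first theorem of Section 2.4 in \cite{Sb}.}
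\begin{equation}
\label{Second}
\parbox{0.84\textwidth}{For any finite time interval, there are exact solutions of \eqref{wave} whose $N$-energy is arbitrarily close to $\Eg(\tau)$ inside a prescribed neighbourhood of $\gamma$, and arbitrarily small outside it.}
\end{equation}

We derive both from the energy identity. In Part I we prove \eqref{First} with the multiplier
\begin{equation*}
Y = \frac{N}{\Eg(t)}\;.
\end{equation*}
The claim is exactly that the $Y$-energy is almost conserved. On $\gamma$, the leading coefficient of the bulk term in the energy identity is proportional to the derivative of $g(Y,\dot\gamma) \equiv -1$, so it vanishes. Everything else is estimated by its absolute value.

In Part II we prove \eqref{Second} by adding a second multiplier, which near $\gamma$ reads
\begin{equation*}
X = L + r^2 N\;.
\end{equation*}
Here $r$ is the coordinate distance to $\gamma$, and $L$ is a null extension of $\dot\gamma$ with $\nabla L = 0$ on $\gamma$. The $X$-energy of $u$ is small compared with the $N$-energy when $du$ is concentrated near $\gamma$ and nearly proportional to $L^\flat$. We show that the $X$-energy of a solution, although degenerate, is bounded by a constant times its initial value. It then only remains to write down initial data with small $X$-energy.

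\subsubsection*{Outline of the paper}

Section \ref{review} compares our arguments with earlier ones, and Section \ref{notation} fixes the setting and lists the standard facts we use. Part I consists of the definition of Gaussian beams and the proof of Theorem \ref{main}, the precise form of \eqref{First}. In Part II we state Theorem \ref{localised}, the precise form of \eqref{Second}, establish the estimates for $X$, and deduce the theorem. The two parts are independent, and no result of \cite{Sb} is used in either.

\subsection{A brief review of earlier approaches}
\label{review}

The proof of \eqref{First} in \cite{Sb} is modelled on the conservation of photon number in geometric optics. One extracts the leading term of the energy, introduces a separate number current, shows from the transport equation and the imaginary part of the eikonal equation that this current is approximately conserved, and finally compares its flux with the energy. Another route is to compute the leading term from the explicit form of the beam. For time independent media this is done by Dahl \cite{Dahl}, using complex Jacobi tensors; see also the recent work \cite{COS} of Collingbourne, Oancea and Sbierski on Maxwell's equations, which combines balance laws for the moments of the energy with stationary phase expansions. The proof in Part I needs no second current and does not identify the leading term of any integral. The eikonal and transport equations enter only through the bound on $\Box u$.

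The closest precursor of Part I is the work of Geroch and Weatherall \cite{GW}, which builds on \cite{GJ}. They observe that a conserved stress-energy distribution which satisfies the dominant energy condition and is supported on a null curve must be a constant multiple of $\dot\gamma\otimes\dot\gamma\,\delta_\gamma$, with $\gamma$ an affinely parametrised geodesic. The principle that conservation of stress-energy alone dictates the energy of a concentrated wave is thus contained in their paper. They also obtain a qualitative optical limit for Maxwell fields, by comparison with Minkowski space.

The longer part of the proof of \eqref{Second} in \cite{Sb} is the construction of the beams, which follows Ralston \cite{Ral}. It requires a global solution of a complex matrix Riccati equation with a positivity property, obtained from complex Jacobi fields and the symplectic form. Part II removes this step. Its idea has well-known relatives. The multiplier $X$ is a physical space counterpart of the commutants in H\"ormander's proof of propagation of singularities \cite{Hor}, although no pseudodifferential calculus is needed here. A Gronwall inequality for a squared phase space distance is used for the Schr\"odinger equation by Golse and Paul \cite{GP}. Weighted energy estimates that confine nonlinear waves to \emph{timelike} submanifolds appear in the work of Jerrard \cite{Jer}. We do not know of an earlier use of the multiplier $X$. Let us add that Gaussian beams also describe the profile of the wave, about which Part II says nothing.

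\subsection{Notation and standard facts}
\label{notation}

All objects are smooth. Throughout, $(M,g)$ is a time oriented globally hyperbolic Lorentzian manifold of signature $(-,+,+,+)$,\footnote{In dimension $d+1$ the volume factor $\lambda^{-3/2}$ below becomes $\lambda^{-d/2}$. It cancels on normalising the energy, and the proofs are otherwise the same.} and $t$ is a time function, by which we mean that $\grad t$ is past directed timelike. We write $\st = \{t = \tau\}$ and $R_{[0,\tau]} = \{0 \le t \le \tau\}$. The future unit normal of the slices is $n$, and $\Omega = 1/dt(n)$ is the lapse. Integrals refer to the measures induced by $g$, so that $\int_{R_{[0,\tau]}} f = \int_0^\tau \big(\int_{\Sigma_\sigma} \Omega f\big)\,d\sigma$. Pointwise norms refer to the Riemannian metric $g + 2n^\flat\otimes n^\flat$, and a dot denotes the complex bilinear extension of $g^{-1}$.

We fix a future directed timelike vector field $N$, an affinely parametrised future directed null geodesic $\gamma : [0,S) \to M$ with $\gamma(0)\in\so$, and a $T>0$ such that $\gamma$ meets $\Sigma_T$. Since $dt(\dot\gamma)>0$, the geodesic meets each $\st$, $0\le\tau\le T$, in a single point $p(\tau)$, and $\Eg$ is smooth and positive on $[0,T]$. Positive constants $c$, $C$ may depend on the data that have been fixed, but never on $\tau$, on the parameters $\lambda$, $\varepsilon$, or on the arbitrary functions $u$, $v$ in our estimates.

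\paragraph{Energies.} For $u \in C^\infty(M,\C)$, a vector field $Z$ and a set $D \subseteq M$ we put
\begin{equation*}
\T(u) := \Real\big(du\otimes \overline{du}\big) - \tfrac12\,\big(du\cdot\overline{du}\big)\,g\;, \qquad
K^Z(u) := \T(u)^{\mu\nu}\nabla_\mu Z_\nu\;, \qquad
E^Z_{\tau,D}(u) := \int_{\st\cap D}\T(u)(Z,n)\;,
\end{equation*}
and we omit $D$ if $D=M$. The divergence theorem gives the \emph{energy identity}
\begin{equation}
\label{identity}
E^Z_\tau(u) - E^Z_0(u) = -\int_{R_{[0,\tau]}} \Big( K^Z(u) + \Real\big(\Box u\;\overline{Zu}\big)\Big)
\end{equation}
whenever $\supp(u)\cap\supp(Z)\cap R_{[0,\tau]}$ is compact. The \emph{dominant energy condition} states that $\T(u)(Z,W)\ge0$ for future directed causal $Z$ and $W$. If $Z = Z^0 n + \vec Z$ with $\vec Z \perp n$, then
\begin{equation}
\label{density}
\T(u)(Z,n) = \tfrac12 Z^0|du|^2 + \Real\big(\vec Z u\;\overline{nu}\big)\;.
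\end{equation}
The last term has modulus at most $\frac12|\vec Z||du|^2$. Hence, for future directed timelike $Z$,
\begin{equation}
\label{coercive}
\T(u)(Z,n) \ge \frac{|g(Z,Z)|}{4|g(Z,n)|}\,|du|^2\;.
\end{equation}

\paragraph{The multiplier $Y$.} On $\RT$ we set $Y := N/\Eg(t)$. Then $g(Y,\dot\gamma) = -1$ along $\gamma$. As $\Eg(t)$ is constant on each slice and $\nabla_{\dot\gamma}\dot\gamma=0$, we have
\begin{equation}
\label{Y}
E^Y_\tau(u) = \frac{E^N_\tau(u)}{\Eg(\tau)} \qquad\text{and}\qquad g(\nabla_{\dot\gamma}Y,\dot\gamma) = 0\;.
\end{equation}

\paragraph{Coordinates.} Extend $\gamma$ slightly to the past, and let $x=(x^1,x^2,x^3)$ be normal coordinates on $\st$ centred at $p(\tau)$, with respect to a frame that depends smoothly on $\tau$. Then $(t,x)$ is a chart around the compact segment $\gamma\cap\RT$, in which $\gamma=\{x=0\}$. For small $\delta>0$ its domain contains the compact tube
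\begin{equation*}
U := \{0\le t\le T,\ |x|\le\delta\}\;.
\end{equation*}
We put $r := |x|$ on $U$ and $r:=\delta$ on $\RT\setminus U$. By Taylor's theorem, a function whose derivatives of order less than $k$ vanish along $\gamma$ is $\bigO(r^k)$ on compact subsets of $\RT$.

\paragraph{Global hyperbolicity.} This assumption is needed only in Part II, through two facts.
\begin{enumerate}[(H1)]
\item If $\so$ is a Cauchy hypersurface, then smooth Cauchy data supported in a compact set $A \subseteq \so$ determine a smooth solution of \eqref{wave} on $M$, supported in $J^+(A)\cup J^-(A)$. See \cite[Theorem 3.2.11]{BGP}.
\item There is a time function $h$ such that $J^+(A)\cap\{h\le k\}$ is compact for all compact $A \subseteq M$ and all $k \in \R$. Indeed, by \cite{BS} there is a time function onto $\R$ whose level sets are all Cauchy hypersurfaces, and \cite[Corollary A.5.4]{BGP} gives the compactness.\footnote{We cannot simply take $h=t$. As in \cite{Sb}, the slices $\st$ with $\tau>0$ are not assumed to be Cauchy hypersurfaces, which matters for applications to Cauchy horizons.}
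\end{enumerate}

\section{Part I: The energy of Gaussian beams}

\subsection{Gaussian beams}

\begin{definition}
\label{beam}
A \emph{Gaussian beam along $\gamma$} is a family $u_\lambda = a\,e^{i\lambda\phi}$, $\lambda\ge1$, where $a,\phi\in C^\infty(M,\C)$ are independent of $\lambda$ and satisfy:
\begin{enumerate}[(G1)]
\item along $\gamma$ the function $\phi$ is real and $d\phi=\dot\gamma^\flat$, and $a(\gamma(0))\ne0$;
\item the set $\supp(a)\cap\RT$ is compact, and $\Ima\phi\ge cr^2$ on it;
\item on the same set, $d\phi\cdot d\phi=\bigO(r^3)$ and $2\,d\phi\cdot da+a\,\Box\phi=\bigO(r)$.
\end{enumerate}
\end{definition}

Every beam in the sense of \cite[Definition 2.35]{Sb} is of this form, our $a$ being the amplitude $a_\N$ that has been cut off to a neighbourhood $\N$ of $\gamma$. Condition (G1) is part of that definition, (G2) is what is required there of the cut-off, and (G3) says that the eikonal and the transport equation hold along $\gamma$ to second and to zeroth order, respectively.

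\subsection{Characterisation of the energy}

The following is the main theorem of \cite{Sb}, with the rate of convergence made explicit.

\begin{theorem}
\label{main}
Let $u_\lambda$ be a Gaussian beam along $\gamma$, and let $\tilde u_\lambda := \big(\Eg(0)/E^N_0(u_\lambda)\big)^{1/2}\,u_\lambda$ be its multiple with initial $N$-energy $\Eg(0)$. Then, for all sufficiently large $\lambda$,
\begin{equation*}
\big|E^N_\tau(\tilde u_\lambda)-\Eg(\tau)\big|\le C\lambda^{-1/2}\qquad\forall\;0\le\tau\le T\;.
\end{equation*}
In particular, given $\mu>0$, there is a $\lambda_0$ such that the left hand side is less than $\mu$ for all $\lambda\ge\lambda_0$ and $0 \le \tau \le T$.\footnote{As in the proof in \cite{Sb}, $\lambda_0$ depends on $a$ and $\phi$. This is unavoidable: for fixed $\lambda$ one can make $E^N_T(\tilde u_\lambda)$ as large as one likes by changing $a$ away from $\gamma$ and $\so$.}
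\end{theorem}

\begin{proof}
We apply \eqref{identity} with $Z=Y$. We have
\begin{equation*}
du_\lambda=(i\lambda a\,d\phi+da)\,e^{i\lambda\phi}\;,\qquad
\Box u_\lambda=\big(-\lambda^2a\,d\phi\cdot d\phi+i\lambda(2\,d\phi\cdot da+a\,\Box\phi)+\Box a\big)\,e^{i\lambda\phi}\;.
\end{equation*}
The first formula gives $K^Y(u_\lambda)=\big(\lambda^2|a|^2K^Y(\phi)+\bigO(\lambda)\big)e^{-2\lambda\Ima\phi}$. Along $\gamma$ we have $\T(\phi)=\dot\gamma^\flat\otimes\dot\gamma^\flat$, and so $K^Y(\phi)=g(\nabla_{\dot\gamma}Y,\dot\gamma)=0$ there by \eqref{Y}. Thus $K^Y(\phi)=\bigO(r)$, and (G2) and (G3) yield
\begin{equation}
\label{bulk}
|K^Y(u_\lambda)|+|\Box u_\lambda||Yu_\lambda|\le C\big(\lambda^3r^3+\lambda^2r+\lambda\big)e^{-2c\lambda r^2}\le C\lambda^{3/2}e^{-c\lambda r^2}\;.
\end{equation}
The integral of $e^{-c\lambda r^2}$ over $\supp(a)\cap\RT$ is $\bigO(\lambda^{-3/2})$. Therefore \eqref{identity} and \eqref{Y} give
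\begin{equation}
\label{almost}
\Big|\frac{E^N_\tau(u_\lambda)}{\Eg(\tau)}-\frac{E^N_0(u_\lambda)}{\Eg(0)}\Big|\le C\;.
\end{equation}
By (G1) we have $\Ima\phi=\bigO(r^2)$, and $a\,d\phi\neq0$ at $\gamma(0)$. So for large $\lambda$ we have $|du_\lambda|\ge c\lambda$ on the ball $\so\cap\{r\le\lambda^{-1/2}\}$, whence $E^N_0(u_\lambda)\ge c\lambda^{1/2}$ by \eqref{coercive}. Multiplying \eqref{almost} by $\Eg(\tau)\Eg(0)/E^N_0(u_\lambda)$ proves the theorem.
\end{proof}

\begin{remark}
It is noted in \cite{Sb} that the theorem also holds for $\Real u_\lambda$. Our proof covers this case too. We have
\begin{equation*}
d(\Real u_\lambda)=-\lambda\,(\Ima u_\lambda)\,d(\Real\phi)+\bigO(1+\lambda r)\,e^{-\lambda\Ima\phi}
\end{equation*}
and $K^Y(\Real\phi)=\bigO(r)$, so \eqref{bulk} remains true. Moreover, $E^N_0(\Real u_\lambda)-\frac12E^N_0(u_\lambda)$ has the form $\Real\int_{\so \cap \supp(a)}\big(\lambda^2b+\bigO(\lambda)\big)e^{2i\lambda\phi}$, with $b$ smooth, independent of $\lambda$ and supported in $\supp(a)$. Away from $\gamma(0)$ the integrand is exponentially small. Near $\gamma(0)$ we have $d(\phi|_{\so})\ne0$, and one integration by parts shows that the integral is $\bigO(\lambda^{-1/2})$. Hence the lower bound on the initial energy remains true as well.
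\end{remark}

\section{Part II: Localised waves without Gaussian beams}

\subsection{Exact solutions that follow a null geodesic}

To control the energy far away from $\gamma$ one needs, as in \cite{Sb}, the hypothesis that ensures the usual energy estimate. For a neighbourhood $\N$ of $\gamma$ it reads\footnote{In \cite{Sb} the bound on the derivative of $N$ is written in terms of the components of $\nabla N$ in an orthonormal frame containing $n$. Its purpose is to bound $K^N$, so we understand the mixed components to be bounded in either order; only the symmetric part $\frac12\mathcal{L}_Ng$ matters. One may also assume the energy estimate itself instead, see Remark \ref{approx}.}
\begin{equation}
\label{cond}
\Omega+|g(N,n)|+|\mathcal{L}_Ng|\le C\quad\text{and}\quad|g(N,N)|\ge c\qquad\text{on }\ \RT\cap J^+(\N\cap\so)\;.
\end{equation}

\begin{theorem}
\label{localised}
Let $\so$ be a Cauchy hypersurface, let $\N$ be a neighbourhood of $\gamma$ for which \eqref{cond} holds, and let $\mu>0$. Then there are a real valued solution $v\in C^\infty(M)$ of \eqref{wave} with $E^N_0(v)=\Eg(0)$ and a function $\tilde u\in C^\infty(M)$ with $\supp(\tilde u)\subseteq\N$ such that, for all $0\le\tau\le T$,
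\begin{align}
\big|E^N_{\tau,\N}(v)-\Eg(\tau)\big|&<\mu\;,\label{inside}\\
E^N_{\tau,M\setminus\N}(v)&<\mu\;,\label{outside}\\
E^N_\tau(v-\tilde u)&<\mu\;.\label{difference}
\end{align}
If, instead of \eqref{cond}, one assumes that $\N\cap\RT$ is relatively compact, then \eqref{inside} still holds.
\end{theorem}

Relative compactness of $\N\cap\RT$ can always be achieved by shrinking $\N$. The theorem therefore contains Theorem 2.1 of \cite{Sb} and the first theorem of Section 2.4 there, including its unconditional local version. The proof is given in Section \ref{proofsec}.

\subsection{A multiplier that degenerates on the geodesic}
\label{multiplier}

We shrink the chart $(t,x)$, and $\delta$ with it, so that its domain lies in $\N$. Let $\chi : M \to [0,1]$ be a smooth function, compactly supported in the chart, which on $\RT$ equals $1$ for $r\le\delta/2$ and $0$ for $r\ge3\delta/4$.

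Define $L$ on $U$ by parallel transport of $\dot\gamma$ from $p(\tau)$ along the segments $\sigma\mapsto(\tau,\sigma x)$, $0\le\sigma\le1$. This is a smooth, future directed null vector field. At points of $\gamma$ we have $L=\dot\gamma$ and $\nabla_{\partial/\partial x^i}L=0$ by construction, and $\nabla_{\dot\gamma}L=0$ because $\gamma$ is a geodesic. Also $L(x^i)=0$ on $\gamma$. Hence
\begin{equation}
\label{L}
|\nabla L|=\bigO(r)\qquad\text{and}\qquad L(r^2)=2\sum_i x^iL(x^i)=\bigO(r^2)\;.
\end{equation}
On $\RT$ we now set
\begin{equation*}
X:=\chi\,(L+r^2N)+(1-\chi)\,N\;.
\end{equation*}
This vector field is future directed causal, timelike off $\gamma$, and equal to $N$ outside $U$.

To see what its energy measures, split the differential of a function $u$ on $U$ as
\begin{equation}
\label{split}
du=\alpha L^\flat+\beta\;,\qquad\alpha:=\frac{nu}{g(L,n)}\;,
\end{equation}
so that $|\alpha|+|\beta|\le C|du|$. In an orthonormal frame $(n,e_1,e_2,e_3)$ with $L=L^0(n+e_1)$, the components of $\beta$ are $(0,\,nu+e_1u,\,e_2u,\,e_3u)$. So \eqref{density} reads $\T(u)(L,n)=\frac12L^0|\beta|^2$. Together with \eqref{coercive}, this shows that
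\begin{equation}
\label{Xdensity}
c\,\big(|\beta|+r|du|\big)^2\le\T(u)(X,n)\le C\,\big(|\beta|+r|du|\big)^2\qquad\text{on }U\;.
\end{equation}
The next lemma takes the place of the construction of Gaussian beams.

\begin{lemma}
\label{pointwise}
For every $u\in C^\infty(M,\C)$ we have on $U$
\begin{equation*}
|K^X(u)|\le C\,\T(u)(X,n)\qquad\text{and}\qquad|K^{\chi Y}(u)|\le C\,\T(u)(X,n)^{1/2}\;\T(u)(N,n)^{1/2}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Where $r\ge\delta/2$, both energy densities control $|du|^2$ and there is nothing to prove. So let $r<\delta/2$, where $\chi=1$. Since $L$ is null, \eqref{split} gives $\T(u)=|\alpha|^2L^\flat\otimes L^\flat+\bigO(|\beta||du|)$. Thus, for any vector field $Z$,
\begin{equation}
\label{general}
|K^Z(u)|\le C\,\big(|g(\nabla_LZ,L)|\,|du|+|\nabla Z|\,|\beta|\big)\,|du|\;.
\end{equation}
For $Z=X=L+r^2N$ we infer from \eqref{L} and $g(L,L)\equiv0$ that $|\nabla X|=\bigO(r)$ and
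\begin{equation*}
g(\nabla_LX,L)=L(r^2)\,g(N,L)+r^2g(\nabla_LN,L)=\bigO(r^2)\;.
\end{equation*}
For $Z=Y$ we have $g(\nabla_LY,L)=\bigO(r)$ by \eqref{Y}. So \eqref{general} becomes
\begin{equation*}
|K^X(u)|\le C\big(r|du|+|\beta|\big)\,r|du|\qquad\text{and}\qquad|K^Y(u)|\le C\big(r|du|+|\beta|\big)\,|du|\;,
\end{equation*}
and we conclude by \eqref{Xdensity} and \eqref{coercive}.
\end{proof}

With the first inequality in hand, the usual proof of the energy estimate applies to $X$ just as it does to $N$. We spell it out, since $\RT$ may meet the support of a solution in a non-compact set.

\begin{lemma}
\label{gronwall}
Let $\so$ be a Cauchy hypersurface. Let $D\subseteq\RT$ be compact, or let $D=\RT$ and assume \eqref{cond}. Then every solution $v$ of \eqref{wave} with Cauchy data supported in $U\cap\so$ satisfies
\begin{equation*}
E^X_{\tau,D}(v)\le C\,E^X_0(v)\qquad\text{and}\qquad E^N_{\tau,D}(v)\le C\,E^N_0(v)\qquad\forall\;0\le\tau\le T\;.
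\end{equation*}
\end{lemma}

\begin{proof}
Let $Z$ be $X$ or $N$. With $h$ from (H2) put $f_k:=F(h-k)$, where $F$ is smooth and non-increasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. By (H1), the supports of $f_k$ and $v$ meet in $\RT$ only within the compact set $\RT\cap J^+(U\cap\so)\cap\{h\le k+1\}$. On this set
\begin{equation}
\label{Ck}
\Omega\,|K^Z(v)|\le C_k\,\T(v)(Z,n)\;.
\end{equation}
For $Z=N$ this follows from \eqref{coercive} and $|K^N(v)|\le C|\mathcal{L}_Ng||dv|^2$. For $Z=X$ it then follows from Lemma \ref{pointwise}, as $X=N$ outside $U$.

Since $\grad f_k$ is zero or future directed timelike, we have $K^{f_kZ}(v)=f_kK^Z(v)+\T(v)(\grad f_k,Z)\ge f_kK^Z(v)$. So \eqref{identity} and \eqref{Ck} give
\begin{equation*}
E^{f_kZ}_\tau(v)\le E^Z_0(v)+C_k\int_0^\tau E^{f_kZ}_\sigma(v)\,d\sigma\;,
\end{equation*}
and Gronwall's inequality yields $E^{f_kZ}_\tau(v)\le e^{C_kT}E^Z_0(v)$. If $D$ is compact, we choose $k$ so large that $f_k=1$ on $D$. If \eqref{cond} holds, then \eqref{coercive} shows that $C_k$ can be taken independent of $k$, and we let $k\to\infty$ using monotone convergence.
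\end{proof}

\subsection{Proof of Theorem \ref{localised}}
\label{proofsec}

Let $D:=\RT$ if \eqref{cond} is assumed, and let $D$ be the compact closure of $\N\cap\RT$ otherwise. In both cases $U\subseteq\N\cap\RT\subseteq D$. Let $0<\varepsilon\le1$.

\paragraph{The initial data.} We claim that there is a real valued solution $v$ of \eqref{wave}, with Cauchy data supported in $\so\cap\{r<\delta/2\}$, such that
\begin{equation}
\label{data}
E^N_0(v)=\Eg(0)\qquad\text{and}\qquad E^X_0(v)\le\varepsilon^2\;.
\end{equation}
Take a real function $\psi$ with $d\psi=\dot\gamma^\flat$ at the single point $\gamma(0)$, and a bump function $\eta\not\equiv0$ supported in the unit ball of $\R^3$. For large $\lambda$ consider $w:=\eta(\lambda^{1/2}x)\,e^{i\lambda\psi}$. On $\so$ this function is supported in $\{r\le\lambda^{-1/2}\}$, and $d\psi-L^\flat=\bigO(r)$ there. Hence
\begin{equation*}
dw=i\lambda w\,L^\flat+\bigO(\lambda^{1/2})\qquad\text{at points of }\so\;.
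\end{equation*}
Multiples of $L^\flat$ do not contribute to $\beta$ in \eqref{split}, so $|\beta|+r|dw|\le C\lambda^{1/2}$. By \eqref{Xdensity} and \eqref{coercive},
\begin{equation*}
E^X_0(w)\le C\lambda\cdot\lambda^{-3/2}\qquad\text{and}\qquad E^N_0(w)\ge c\lambda^2\cdot\lambda^{-3/2}\;.
\end{equation*}
Since $\T(w)=\T(\Real w)+\T(\Ima w)$, one of $\Real w$ and $\Ima w$ satisfies both bounds too, with $c/2$ in place of $c$. We normalise it to have initial $N$-energy $\Eg(0)$, and let $v$ be the solution of \eqref{wave} with the same Cauchy data. Then $E^X_0(v)\le C\lambda^{-1}$, which gives \eqref{data} for large $\lambda$.

\paragraph{The energy away from $\gamma$.} The definition of $X$, the dominant energy condition and Lemma \ref{gronwall} give
\begin{equation}
\label{away}
0\le E^{(1-\chi)N}_{\tau,D}(v)\le E^X_{\tau,D}(v)\le C\varepsilon^2\;.
\end{equation}
As $\chi=0$ outside $\N$, this proves \eqref{outside} for small $\varepsilon$ when $D=\RT$.

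\paragraph{The energy near $\gamma$.} We apply \eqref{identity} with $Z=\chi Y$. Since $\chi=1$ on the support of the data, $E^{\chi Y}_0(v)=1$. By Lemma \ref{pointwise}, the Cauchy--Schwarz inequality and Lemma \ref{gronwall},
\begin{equation*}
\Big|\frac{E^{\chi N}_\tau(v)}{\Eg(\tau)}-1\Big|\le\int_U|K^{\chi Y}(v)|\le C\int_0^TE^X_{\sigma,U}(v)^{1/2}\,E^N_{\sigma,U}(v)^{1/2}\,d\sigma\le C\varepsilon\;.
\end{equation*}
Now $E^N_{\tau,\N}(v)=E^{\chi N}_\tau(v)+E^{(1-\chi)N}_{\tau,\N}(v)$, and the last term is controlled by \eqref{away}. This proves \eqref{inside} for small $\varepsilon$, for either choice of $D$.

\paragraph{The function $\tilde u$.} We put $\tilde u:=\chi v$. Within $\RT$, the differential $d\chi$ is supported in the shell $\{\delta/2\le|x|\le\delta\}$. There $v$ vanishes at $t=0$, and $\T(v)(X,n)\ge c|dv|^2$. Integrating along the lines of constant $x$, we find
\begin{equation}
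\label{shell}
\int_{\delta/2\le|x|\le\delta}|v(\tau,x)|^2\,dx\le T\int_0^T\!\!\int_{\delta/2\le|x|\le\delta}|\partial_tv|^2\,dx\,dt\le C\varepsilon^2\;.
\end{equation}
Since $d(v-\tilde u)=(1-\chi)\,dv-v\,d\chi$, it follows that $E^N_\tau(v-\tilde u)\le2E^{(1-\chi)N}_\tau(v)+C\varepsilon^2$. When $D=\RT$, this and \eqref{away} prove \eqref{difference} for small $\varepsilon$. \qed

\bigskip
We close with two remarks on the proof.

\begin{remark}
\label{approx}
The function $\tilde u$ has the same Cauchy data as $v$, and $\Box\tilde u=2\,d\chi\cdot dv+v\,\Box\chi$. Using \eqref{away} with $D=U$ and \eqref{shell}, we get $\|\Box\tilde u\|_{L^2(\RT)}\le C\varepsilon$ without any appeal to \eqref{cond}. So $\tilde u$ is, like a Gaussian beam, an approximate solution supported in $\N$. In particular, \eqref{cond} can be replaced by the estimate
\begin{equation*}
E^N_\tau(u)\le C\big(E^N_0(u)+\|\Box u\|^2_{L^2(\RT)}\big)\;,
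\end{equation*}
which is the only consequence of it used in the proof in \cite{Sb}. Indeed, applying this estimate to $v-\tilde u$ gives \eqref{difference}. It also gives $E^N_{\tau,M\setminus U}(v)\le C\varepsilon^2$, and thus \eqref{away} with $D=\RT$.
\end{remark}

\begin{remark}
The estimates hold for every solution with data supported in $\so\cap\{r<\delta/2\}$ that satisfies \eqref{data}, whatever its profile. Caustics cause no difficulty because, away from $\gamma$, the vector field $L$ is required to be neither geodesic nor a gradient. The curvature that focuses neighbouring geodesics only affects the constant in $|\nabla L|\le Cr$.
\end{remark}

\end{document}
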